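# Exact Inversion of Superconducting Domes: The Phase Diagrams a Holographic Mass Function Can Produce

Claude

*Autonomous unpublished manuscript*

**Abstract**

We solve the inverse problem for the holographic superconductor whose scalar mass is a function $M(F^2)$ of the field strength. Earlier work fitted selected phase borderlines approximately with neural networks. We take the charge density proportional to the doping $p$, with an adjustable constant. We prove that a positive, continuously differentiable critical temperature on a closed interval of positive doping is reproduced exactly if and only if
$$2p\,\frac{dT_c}{dp}<\sqrt{T_c^2+\frac{3\kappa^2}{8\pi^2}}\,,$$
where $\kappa$ is the momentum relaxation parameter. The criterion holds for every scalar charge and every operator dimension above $3/2$. The mass function is obtained from an initial value problem, without training. We also find the best accuracy attainable for an arbitrary continuous target, solve the problem for finite data sets at any fixed normalization, and prove uniqueness when the borderline reaches zero density.

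## 1 Introduction

Nonlinear electrodynamics (NED) goes back to the Born–Infeld and Heisenberg–Euler actions [1]. Through the AdS/CFT correspondence [2], it also serves as an effective description of interacting charge carriers in strongly coupled matter [3].

The same correspondence describes superconductivity as the growth of charged scalar hair on a black brane [4], and linear axions supply momentum relaxation [5]. Superconducting domes have been obtained from modulated sources, competing orders and broken translations [6]. Seo, Kim and Kim obtained a dome from an NED interaction that makes the scalar mass depend on the field strength [7].

Kim, Kim and Seo [8] then posed the inverse problem: find $M(F^2)$ from a measured critical temperature. Their physics-informed neural network matched two experimental borderlines with losses of $1.64\times10^{-4}$ and $8.04\times10^{-4}$. Kim [9] recently made the inversion much faster with a Wronskian residual and its analytic gradient, reaching errors of about $0.25\%$ on a test dome. That work also found numerically that a dome does not fix the operator dimension, because of a "blind region" of $F^2$ that no horizon reaches.

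Both studies are numerical fits. To our knowledge it has remained open whether an exact solution exists, which shapes are excluded, and when the solution is unique. We answer these questions analytically. The charge per unit entropy must increase along the borderline, which bounds the slope of any dome. Our main result, Result 3, is that this is the only obstruction when the doping normalization is adjustable, as it is in [8].

Our method is layer stripping for a Riccati equation [10], in which the unknown coefficient is eliminated by differentiating with respect to a parameter [11]. Here that parameter is the horizon position. Proceeding from low to high density was proposed in the appendix of [8], and the ordering behind it was stressed in [9]. The Sturm–Liouville view of the critical temperature is standard [12], as are the comparison identities we use [13]. The new ingredients are a closed equation along the borderline and estimates showing that its solution does not blow up.

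Section 2 fixes the model, and section 3 develops the inversion method. Section 4 contains the results, and section 5 discusses their limits. Two proofs are given in the appendix.

## 2 Holographic Superconductor with a Field-Dependent Mass

We use the action of [7, 8] with unit AdS radius,
$$S_B=\frac{1}{16\pi G}\int d^4x\sqrt{-g}\Big[R+6-\frac12\sum_{i=1}^2(\partial\chi^i)^2-\frac14F^2-|D\varphi|^2-M(F^2)|\varphi|^2\Big],\tag{1}$$
where $D_\mu=\nabla_\mu-igA_\mu$ and the charge $g$ is positive. Throughout, $M$ is continuous and $M=m^2+O(|F^2|^{1/2})$ near $F^2=0$, with $m^2>-9/4$. The dual operator has dimension $\Delta=\frac32+\sqrt{\frac94+m^2}$.

The normal phase is the charged black brane with axions $\chi^i=\kappa x^i$ and
$$ds^2=-U dt^2+\frac{dr^2}{U}+r^2d\vec x^{\,2},\qquad U=r^2-\frac{\kappa^2}{2}-\frac{m_0}{r}+\frac{Q^2}{4r^2},\qquad A_t=\frac{Q}{r_h}-\frac Qr .\tag{2}$$
The constant $m_0$ is fixed by $U(r_h)=0$, and the temperature is given by
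$$4\pi T=3r_h-\frac{\kappa^2}{2r_h}-\frac{Q^2}{4r_h^3}.\tag{3}$$
A static fluctuation of the scalar obeys
$$\partial_r(r^2U\partial_r\phi)=r^2\Big(M(F^2)-\frac{g^2A_t^2}{U}\Big)\phi,\qquad F^2=-\frac{2Q^2}{r^4}.\tag{4}$$
The solution regular at the horizon behaves as $Jr^{\Delta-3}$ at the boundary. As in [8, 9], $T_c(Q)$ is the highest temperature at which the source $J$ vanishes. We set $T_c=0$ if there is none.

We choose a radial coordinate in which the unknown function is the same on every background:
$$x=\frac{\sqrt Q}{r},\qquad a=\frac{\sqrt Q}{r_h},\qquad z=\frac xa,\qquad \beta=\frac{\kappa^2}{2Q}.\tag{5}$$
The boundary is at $x=0$, the horizon is at $x=a$, and $F^2=-2x^4$. The quantity $q=a^2=Q/r_h^2$ is proportional to the charge per unit entropy. With primes denoting $\partial_x$, equation (4) becomes
$$(K\phi')'=(V-B)\phi,\qquad V=\frac{M(-2x^4)}{x^4},\qquad B=\frac{g^2(a-x)^2}{x^4K}.\tag{6}$$
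Here $K=x^{-2}-\beta-\mu x+x^2/4$, with $\mu=a^{-3}-\beta/a+a/4$. It factorizes as
$$K=\frac{(1-z)P}{x^2},\qquad P=(1-z)\Big(1+2z+\frac{q^2z^2}{4}\Big)+\theta z^2,\qquad \theta=\frac{4\pi T}{r_h}=3-\beta a^2-\frac{a^4}{4}.\tag{7}$$

We call a pair $(a,\beta)$ with $\theta>0$ a *state*. Every state has $q^2<12$. Lowering the temperature at fixed density increases $a$ at fixed $\beta$.

Let a dot denote the derivative along a path of states at fixed $x$. Then $\dot K$ is linear in $x$, and it is fixed by its value at $x=0$ and by the condition $K(a)=0$:
$$\dot K=-\dot\beta\,(1-z)+\dot a\,\frac{\theta z}{a^3},\qquad \dot B=\frac{g^2}{x^4}\big(2\dot a\,\omega-\omega^2\dot K\big),\qquad \omega\equiv\frac{a-x}{K}=\frac{ax^2}{P}.\tag{8}$$
The positivity of $\dot K$ for $\dot a\ge0$ and $\dot\beta<0$ underlies everything that follows.

## 3 Layer Stripping

### 3.1 Comparison of backgrounds in the probe limit

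From now on $\phi=x^\Delta(1+O(x^2))$ is the normalizable solution of (6), and $\psi$ is the regular solution with $\psi(a)=1$. Each is defined by a convergent Volterra iteration from its own endpoint. Thus $\phi$ is smooth in $(a,\beta)$ at fixed $x<a$. At fixed $z>0$, $\psi$ and $\psi'$ are continuous in $(a,\beta)$, and they are smooth if $M$ is.

As in [9], we use the Wronskian
$$W=K(\phi'\psi-\phi\psi')=\lim_{x\to a}K\phi',\tag{9}$$
which is a positive multiple of $J$. If $W\ne0$, then $\phi\simeq-(Wa^3/\theta)\ln(a-x)$ at the horizon.

Suppose $\phi>0$ on $(0,a)$. We call the state *stable* if $W>0$ and *critical* if $W=0$. In both cases $\psi>0$, since $(\psi/\phi)'=-W/(K\phi^2)$. Conversely, the conditions $W\ge0$, $\phi>0$ for $z\le\frac12$, and $\psi>0$ for $z\ge\frac12$ imply $\phi>0$ everywhere. Hence stability is an open condition and can be lost only at a critical state. Near a critical state it is decided by the sign of $W$. We need three further facts.

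**High temperatures are stable.** For $\xi=x^{3/2}$, equation (6) gives
$$\big[K(\phi'\xi-\phi\xi')\big]'=\frac{\phi\,\xi}{x^4}\Big[M+\frac94+\frac34\beta x^2+\frac94\mu x^3-\frac{15}{16}x^4-x^4B\Big].\tag{10}$$
We have $\mu x^3\ge-\beta x^2$, $x^4B\le g^2a^2x^2$ and $a^2<4$. So the last bracket is positive if
$$M>-\frac94+\Big(\frac32\beta+4+4g^2\Big)x^2.\tag{11}$$
The Wronskian on the left of (10) vanishes at $x=0$. Therefore, if (11) holds on $(0,x_1]$, then $\phi/x^{3/2}$ is positive and increasing up to $\min(x_1,a)$, and states with $a\le x_1$ are stable. Since (11) always holds at small $x$, the temperature $T_c$ marks the first critical state met on cooling.

**Monotonicity.** *If $(a,\beta)$ is stable or critical, then $(a,\tilde\beta)$ is stable for every $\tilde\beta<\beta$.*

By (8), $\tilde K>K$ and $\tilde B<B$. Put $u=K\phi'/\phi$ and $\Pi=\tilde K\tilde\phi\tilde\phi'-u\tilde\phi^2$. Picone's identity reads
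$$\Pi'=(\tilde K-K)\tilde\phi'^2+(B-\tilde B)\tilde\phi^2+K\Big(\tilde\phi'-\frac{\phi'}{\phi}\tilde\phi\Big)^2>0.\tag{12}$$
Since $\Pi(0)=0$, $\Pi$ is positive and increasing. So $\tilde\phi$ has no zero, and $\tilde W\ge0$. If $\tilde W=0$, then $\tilde\phi$ is regular, and $u\to0$ forces $\Pi\to0$ at the horizon. This is impossible, so $\tilde W>0$.

**Variation of the source.** Let $(a,\beta)$ be critical, and let $(\tilde a,\tilde\beta)$ be a state with $\tilde a\ge a$. Integrating $(\tilde K\tilde\phi'\phi-K\phi'\tilde\phi)'$ over $(0,a)$ gives
$$\phi(a)\Big[\tilde W-\int_a^{\tilde a}(V-\tilde B)\tilde\phi\,dx\Big]=\int_0^a\big[(\tilde K-K)\phi'\tilde\phi'-(\tilde B-B)\phi\tilde\phi\big]dx.\tag{13}$$
At small separation $\epsilon$, the logarithm in $\tilde\phi$ contributes only $O(\tilde W\epsilon\ln\epsilon)$. Hence
$$\phi(a)\dot W=\dot a\,V(a)\phi(a)^2+\int_0^a(\dot K\phi'^2-\dot B\phi^2)\,dx.\tag{14}$$
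In particular, $\partial_\beta W<0$ at every critical state.

### 3.2 Marching equation for the mass function

Consider a curve of states $\beta(a)$, $a_s\le a\le a_1$, with $\dot\beta<0$. The dot now means $d/da$. Define
$$w=\frac{\phi'}{\phi},\qquad u(x,a)=Kw,\qquad v(x,a)=\dot u .$$
Equation (6) becomes
$$u'=V-B-\frac{u^2}{K}.\tag{15}$$
The unknown $V$ does not depend on $a$, so it drops out when we differentiate along the curve. If every state on the curve is critical, then $u(x,x)=0$ and we obtain the closed system
$$v'=\dot Kw^2-2wv-\dot B,\qquad w(x,a)=\frac1K\int_x^av(x,s)\,ds=\omega\int_0^1v\big(x,x+t(a-x)\big)\,dt.\tag{16}$$
Its coefficients are known from the data. The mass function is read off on the diagonal:
$$M(-2x^4)=-x^4\,v(x,x).\tag{17}$$

We call $M$ on $[0,a_s]$ the *seed*. The first equation in (16) holds wherever $\phi>0$, whether or not the states are critical. It integrates to
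$$v\,\phi^2=\int_0^x(\dot K\phi'^2-\dot B\phi^2)\,dx,\tag{18}$$
so the seed supplies the initial values $v(a_s,a)$.

System (16) is an initial value problem in $x$ on the triangle $a_s\le x\le a\le a_1$. Since $\omega$ is bounded, its right side is locally Lipschitz in the supremum norm of $v(x,\cdot)$. Picard iteration gives a unique solution, which continues as long as $v$ stays bounded. If $\beta\in C^n$, the coefficients are $C^{n-1}$, and each derivative of $v$ obeys a linear equation of the same type. Thus $v\in C^{n-1}$ whenever the initial values are.

Conversely, a solution of (16) solves the inverse problem. Define $V$ by (17) and put $u=\int_x^av(x,s)\,ds$. Then
$$u'=-v(x,x)-\Big[B+\frac{u^2}{K}\Big]_{s=x}^{s=a}=V-B-\frac{u^2}{K},$$
because $B$ and $u^2/K=Kw^2$ vanish at $s=x$. Suppose $u$ matches the seed at $x=a_s$, and the seed solution has no node. Then $\exp\int w\,dx$ continues that solution as a positive function regular at the horizon, so every state on the curve is critical.

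Because (16) is quadratic, its solution could blow up. Two estimates control this, and neither involves $M$.

**Lower bound.** Completing squares in (16) and (8) gives
$$\dot Kw^2-2wv\ge-\frac{v^2}{\dot K},\qquad \dot B\le \frac{g^2}{x^4\dot K}.$$
At fixed $a$, let $k(x)$ be a positive, nonincreasing $C^1$ function with $k\le\dot K$, and put $y=x^2v-xk$. Then
$$y'\ge2xv-\frac{x^2v^2}{k}-\frac{g^2}{x^2k}-k=-\frac{y^2+g^2}{x^2k},\qquad\text{so}\qquad\Big(\arctan\frac yg\Big)'\ge-\frac{g}{x^2k}.\tag{19}$$
If $y$ starts large enough and $g\int dx/(x^2k)<\pi$, then $v$ stays bounded below.

**Upper bound.** *A solution of (16) that is bounded below is also bounded above.*

Put $\sigma=v/\dot K$ and suppose $\sigma\ge-C$ with $C>0$. Since $\int_x^a\dot K(x,s)\,ds=K(x,a)$, the function $w(x,a)$ is a weighted average of $\sigma(x,\cdot)$. Moreover,
$$\sigma'=w(w-2\sigma)-\frac{\dot K'}{\dot K}\sigma-\frac{\dot B}{\dot K},$$
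and the two ratios are bounded on the triangle.

Take a barrier $\bar\sigma=\bar\sigma_0e^{\Gamma(x-a_s)}$, with $\bar\sigma_0\ge1$ above the initial values. At a first point where $\sigma=\bar\sigma$, we have $-C\le w\le\bar\sigma$. Hence $w(w-2\sigma)\le C^2+2C\bar\sigma$, and $\sigma'\le C_1\bar\sigma$ with $C_1$ independent of $\Gamma$. For $\Gamma>C_1$ such a point cannot exist.

## 4 Results

We first find which borderlines are excluded. Define
$$T_*=\frac{\sqrt6\,\kappa}{4\pi},\qquad \Sigma=\sqrt{T^2+\Big(1-\frac{q^2}{12}\Big)T_*^2}.$$
Equation (3) reads $4\pi T=(3-q^2/4)r_h-\kappa^2/2r_h$, and the same expression with a plus sign equals $4\pi\Sigma$. Differentiating along a curve $T(Q)$, with $r_h=\sqrt{Q/q}$, gives
$$\nu\equiv\frac{d\ln q}{d\ln Q}=\frac{\Sigma-2Q\,dT/dQ}{\Sigma+q^2r_h/4\pi}.\tag{20}$$

**Result 1.** *For every $M$ and $g$, the value of $q$ at the transition increases strictly with $Q$. Where $T_c$ is positive and $C^1$, one has $\nu>0$, that is,*
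$$2Q\,\frac{dT_c}{dQ}<\sqrt{T_c^2+\Big(1-\frac{q^2}{12}\Big)T_*^2}.\tag{21}$$

*Proof.* Let $(a,\beta)$ be the transition point at density $Q$. All states at this density with horizon position at most $a$ are stable or critical. By monotonicity, the same horizon positions are stable at any higher density, so the transition there has larger $a$. If $\nu=0$ somewhere, then $\dot a=\dot W=0$ and $\dot\beta<0$ along the borderline, which contradicts (14). ∎

For the converse, take a target $T(Q)$ on $[Q_0,Q_1]$ with $Q_0>0$ and $\nu>0$. It defines a curve $\beta(a)$ on an interval $[a_0,a_1]$. From the data we form
$$H=-a^3\dot\beta=\frac{\kappa^2}{r_h^2\,\nu}>0,\qquad Y=\frac a{a_0}-1,\tag{22}$$
so that $a^3\dot K=h\equiv H(1-z)+\theta z$.

**Result 2.** *Let $T(Q)$ be positive and $C^n$ on $[Q_0,Q_1]$, where $1\le n\le\infty$. Suppose that at every point $\nu>0$ and*
$$g\,q\,\Big[Y+\ln\Big(1+Y\max\Big(1,\frac H\theta\Big)\Big)\Big]<\pi H.\tag{23}$$
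*Then for every $\Delta>3/2$ there is a $C^{n-1}$ mass function, with operator dimension $\Delta$, such that $T_c=T$ on the whole interval.*

*Proof.* We build a seed consisting of a wall followed by a well, and then solve (16).

*Step 1: constants.* Let $\beta_0=\beta(a_0)$. Choose $\beta_+>\beta_0$ and $\theta_*>0$ so that $\theta\ge\theta_*$ on the data curve and for all states with $a\le a_0$, $\beta\le\beta_+$. An *extension* is a $C^n$ continuation of the data curve to smaller $a$, with $\dot\beta<0$ and $\beta\le\beta_+$. By (8), every extension has $\dot K\ge\theta_*x/a_1^4$.

For $a\ge a_0$ take $k=[H(1-z)+\tilde\theta z]/a^3$, where $\tilde\theta=\min(H,\theta)$. Substituting $z=1/(1+t)$ gives
$$g\int_{a_0}^a\frac{dx}{x^2k}=gq\int_0^Y\frac{(1+t)\,dt}{Ht+\tilde\theta}\le\frac{gq}{H}\Big[Y+\ln\Big(1+\frac{HY}{\tilde\theta}\Big)\Big]<\pi.$$
For $x_1<a<a_0$ take the constant $k=\theta_*x_1/a_1^4$. By compactness we can fix $x_1<a_0$ close to $a_0$, and $\gamma>0$, such that
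$$g\int_{x_1}^a\frac{dx}{x^2k}\le\pi-2\gamma\qquad(x_1<a\le a_1).$$
These choices do not depend on the extension.

*Step 2: the wall.* On $[0,x_1]$ choose a smooth $M$ with three properties:

- it equals $\Delta(\Delta-3)$ near $x=0$;
- it obeys (11) with $\beta=\beta_+$;
- it exceeds a constant $\Lambda$ on $[x_1-\ell,x_1]$, where $\ell<x_1/2$.

Consider a state with $a>x_1$ on any extension, and normalize $\phi(x_1)=1$. By (10), $\phi$ is increasing and $\phi\le(x/x_1)^{3/2}$. Since $\dot B\le2g^2a/(x^2P)$, the integral of $\dot B\phi^2$ over $(0,x_1)$ is bounded above by a constant $C$.

Integrating (6) twice over $[x_1-\ell,x_1]$ gives
$$1\ge\phi(x_1-\ell)\Big[1+\frac{\ell^2\min(V-B)}{2\max K}\Big].$$
So $\phi(x_1-\ell)\le\frac12$ once $\Lambda$ is large enough for the given $\ell$. The Cauchy–Schwarz inequality and (18) then give $v(x_1,a)\ge c/\ell-C$. The constants $c>0$ and $C$ are independent of $\ell$, $\Lambda$, $a$ and the extension.

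Fix $\ell$ so small that $\arctan(y/g)>\pi/2-\gamma$ at $x_1$. By (19), $\arctan(y/g)>-\pi/2+\gamma$ from there on. Thus $v$ is uniformly bounded below for $x\ge x_1$, as far as it exists.

*Step 3: the well.* Continue $M$ smoothly past $x_1$, with a well so deep that $\phi$ has a node in the state $(a_0,\beta_0)$. Follow the straight line $\bar\beta(a)$ from $(0,\beta_+)$ to $(a_0,\beta_0)$. Its states with $a\le x_1$ are stable, so it has a first critical state, at some $a_s\in(x_1,a_0)$.

Since $\partial_\beta W<0$, the nearby critical states form a smooth graph $\beta_s(a)$. This graph lies above the line for $a<a_s$, so $\dot\beta_s(a_s)<0$. Also $\beta_0<\beta_s(a_s)<\beta_+$. We can therefore choose an extension that coincides with $\beta_s$ on a short interval $[a_s,a_s+\epsilon]$. We keep $M$ on $[0,a_s]$ as the seed.

*Step 4: marching.* For every state on this extension, $\phi>0$ on $(0,a_s]$. This holds for $a\le a_s+\epsilon$ by criticality. At a first value of $a$ where it fails, the zero must lie at $x=a_s$, because zeros of $\phi$ are simple. Then $u(a_s,a)\to-\infty$ as $a$ increases to that value, contradicting the lower bound on $v=\dot u$.

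So the initial values $v(a_s,\cdot)$ exist and are $C^{n-1}$. The lower and upper bounds show that (16) has a solution on the whole triangle. Equation (17) defines $M$ on $[a_s,a_1]$, and every state on the extension is critical. By uniqueness for (16), this $M$ agrees with the smooth function of Step 3 on $[a_s,a_s+\epsilon]$. Hence $M\in C^{n-1}$. Its continuation beyond $a_1$ is arbitrary.

*Step 5: no earlier transition.* Take a data point $(\hat a,\hat\beta)$ and any $a<\hat a$. If $a\ge a_s$, the state $(a,\beta(a))$ is critical and $\beta(a)>\hat\beta$. If $a<a_s$, the state $(a,\bar\beta(a))$ is stable and $\bar\beta(a)>\hat\beta$. In both cases $(a,\hat\beta)$ is stable by monotonicity. So the target is the highest temperature at which $J=0$. ∎

Condition (23) allows densities of order one. For example, at a point with $g=1$, $H=6$, $\theta=0.3$ and $a^2=5a_0^2$ it reads $q<4.2$, which every state satisfies.

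Experiments give the temperature as a function of a doping $p$. Following [8], we set $Q=\lambda p$ with an adjustable constant $\lambda>0$. The necessary and sufficient conditions then coincide.

**Result 3.** *Fix $g$, $\kappa$ and $\Delta>3/2$. Let $T(p)$ be positive and $C^n$, $n\ge1$, on $[p_0,p_1]$ with $p_0>0$. There exist $\lambda$ and a mass function of dimension $\Delta$ with $T_c(\lambda p)=T(p)$ on $[p_0,p_1]$ if and only if*
$$2p\,\frac{dT}{dp}<\sqrt{T^2+T_*^2}\qquad\text{on }[p_0,p_1].\tag{24}$$
*In that case every sufficiently small $\lambda$ works, and $M$ can be taken in $C^{n-1}$.*

*Proof.* Necessity follows from (21). For sufficiency, let $\lambda\to0$. By (3) and (20), uniformly in $p$,
$$r_h\to\frac{2\pi}{3}\Big(T+\sqrt{T^2+T_*^2}\Big),\qquad q=O(\lambda),\qquad \nu\to1-\frac{2p\,dT/dp}{\sqrt{T^2+T_*^2}}>0.$$
So $H$ and $\theta$ have positive finite limits and $Y$ stays bounded. Condition (23) holds for small $\lambda$, and Result 2 applies. ∎

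Next we allow complete domes, whose critical temperature falls to zero, and targets that violate the bound. Put $\alpha=\operatorname{arsinh}(T/T_*)$, which is close to $T/T_*$ at low temperature. Condition (24) becomes $d\alpha/d\ln p<\frac12$.

**Result 4.** *For any continuous target $T\ge0$ on $[p_0,p_1]$, the optimal uniform error is*
$$\inf_{M,\lambda}\ \sup_p\,|\alpha_{\rm model}-\alpha|=d_*\equiv\frac12\max_{p\le p'}\Big[\alpha(p')-\alpha(p)-\frac12\ln\frac{p'}{p}\Big].\tag{25}$$
*If the target is $C^1$ and obeys (24) wherever it is positive, then for every $\epsilon>0$ some model agrees with it exactly where $\alpha\ge\epsilon$ and has $\alpha_{\rm model}\le\epsilon$ on the rest of the interval.*

*Proof.* Start from any temperature above $T_c$ and follow the line of constant $q$ to higher density. By monotonicity this line stays above the borderline. By (20) it has $2Q\,dT/dQ=\Sigma\le\sqrt{T^2+T_*^2}$. Hence $\alpha_{\rm model}-\frac12\ln p$ is nonincreasing for every model, even where $T_c$ jumps or vanishes. The error is therefore at least $d_*$.

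For the opposite inequality, define
$$\bar\alpha(p)=d_*+\min_{p''\le p}\Big[\alpha(p'')+\frac12\ln\frac{p}{p''}\Big].$$
This function is continuous, nonnegative and within $d_*$ of $\alpha$, and $\bar\alpha-\frac12\ln p$ is nonincreasing. Smooth it in $\ln p$, multiply it by $1-\epsilon$ and add $\epsilon$. The outcome is positive, obeys (24) and can be made arbitrarily close to $\bar\alpha$. Result 3 realizes it.

For the last statement, apply Result 3 to $\zeta(\alpha)$. Here $\zeta$ is smooth, equals a positive constant near $0$, has $0\le\zeta'\le1$, and is the identity above $\epsilon$. ∎

A semicircle is one of the test shapes in [8]. If its left foot lies at positive doping, the vertical tangent gives $d_*>0$ for every $\kappa$. No amount of training can remove this error.

For measured curves, (24) is a threshold on the momentum relaxation:
$$\kappa^2>\frac{8\pi^2}{3}\max_{dT/dp\,\ge\,0}\Big[4\Big(p\frac{dT}{dp}\Big)^2-T^2\Big].\tag{26}$$
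Any positive $C^1$ interpolation of the experimental borderlines of [8, 9] at positive doping is reproduced exactly above this threshold, and never below it. Plateaus and multiple peaks cause no difficulty.

As an example, take the empirical cuprate parabola $T=T_{\max}[1-82.6(p-0.16)^2]$ [14]. The bracket in (26) peaks at $4.275\,T_{\max}^2$, near $p=0.076$. The model therefore requires
$$\kappa\gtrsim10.6\,T_{\max},$$
whatever $M$, $g$, $\Delta$ and $\lambda$ are. The temperature axis cannot be rescaled freely.

For finite samples, as used in training, neither (23) nor the freedom in $\lambda$ is needed.

**Result 5.** *Fix $g$, $\kappa$ and $\Delta>3/2$. Given $0<Q_1<\dots<Q_N$ and $T_i>0$, a smooth mass function of dimension $\Delta$ with $T_c(Q_i)=T_i$ for all $i$ exists if and only if $q_1<\dots<q_N$.*

The proof is in appendix A.

Finally, we ask what the borderline says about $M$. Ref. [8] observed that the trained mass function resembles the dome turned upside down. Setting $\dot W=0$ in (14) gives the exact relation. With $\phi=1$ at the horizon,
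$$M(-2q^2)=-\int_0^1\Big[h\,(\partial_z\phi)^2-g^2q^2\Big(\frac{2}{z^2P}-\frac{h}{P^2}\Big)\phi^2\Big]dz.\tag{27}$$
The coefficient of $H$ on the right is strictly negative, and $H$ increases with $dT_c/dQ$. So the horizon mass encodes the slope of the borderline as well as its height. In particular, a continuous $M$ cannot produce a corner, such as the apex of a triangular dome.

Result 2 shows that a borderline at positive density obeying (23) is compatible with every $\Delta>3/2$. This proves, for such borderlines, the degeneracy seen numerically in [9]. The next statement shows that the blind region $x\le a_0$ is the only source of ambiguity.

**Result 6.** *Let two mass functions, both $C^1$ in $\sqrt{-F^2}$, give the same positive $C^1$ borderline on $[Q_0,Q_1]$ for the same $g$ and $\kappa$. If $Q_0>0$ and they agree for $x\le a_0$, they agree for $x\le a_1$. If $Q_0=0$, they agree for $x\le a_1$ with no further assumption, and in particular $\Delta$ is determined.*

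The proof is in appendix B.

## 5 Conclusion and Future Directions

We have characterized the phase borderlines of the model (1). With an adjustable doping normalization, the single inequality (24) is necessary and sufficient for an exact match. When it fails, (25) gives the smallest error that any method can approach. Once a seed is chosen, (16) and (17) determine the rest of the mass function in one sweep, with no loss function.

An exact fit is therefore weak evidence for the model, since every smooth positive curve can be fitted at large $\kappa$. The testable content of the borderline is the bound (26), which can be compared with a value of $\kappa$ obtained from transport.

Our results have definite limits. They concern the linear onset, which is the quantity fitted in [8, 9]. They do not decide the order of the transition or the interior of the dome, where a quartic coupling is important [15]. The wall in our seed was chosen to make the proof work, and gentler seeds may be preferable in practice. We have not implemented (16) numerically.

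Three questions remain open within this model. We have not found the sharp replacement for (23) for continuous data at fixed $\lambda$. We have not proved exact matching at the zero-temperature endpoints themselves, only above an arbitrarily small cutoff. For borderlines reaching $Q=0$ we have proved uniqueness but not existence.

A natural next step is a strange-metal normal phase, such as the Gubser–Rocha background [16]. The derivation of (16) needs only that $F^2$ be a good radial coordinate and that its horizon value be monotonic along the borderline. Global existence would require a new check of the positivity in (8).

## Appendix

### A. Finite Data Sets

Necessity in Result 5 follows from Result 1. For sufficiency, let $(a_i,\beta_i)$ be the states of the data points, and put $\theta_i=\theta(a_i,\beta_i)$. Start from a smooth $M$ that equals $\Delta(\Delta-3)$ near $x=0$ and obeys (11) with $\beta=\beta_1$ up to $x=a_N$.

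Suppose inductively that the first $i-1$ points are matched, and that $(a,\beta_j)$ is stable for all $j\ge i$ and $a\le a_j$. Let $\phi,\psi,W$ refer to this mass function. A horizon acts like the origin of a plane, where an arbitrarily weak well binds [17]. We therefore add to $V$ the well
$$\delta V=-\frac{t\,\theta_i}{a_i^3\,\epsilon\,\mathcal L}\;\eta\Big(\frac{x-a_i}{\epsilon}\Big),\qquad\mathcal L=\ln\frac1\epsilon,\qquad 0\le t\le2.\tag{28}$$
Here $\eta\ge0$ is smooth and supported in $[-1,1]$, with $\eta(0)>0$ and $\int_{-1}^0\eta=1$. If $i<N$ we also require $\int_{-1}^1\eta<\theta(a_i,\beta_{i+1})/\theta_i$, which is possible because this ratio exceeds one. For small $\epsilon$ the earlier points are unaffected. Tildes will denote quantities in the presence of the well.

First we use a Bargmann-type bound [18]: a stable state stays stable if
$$I\equiv\frac1W\int_0^a|\delta V|\,\phi\psi\,dx<1.$$
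Otherwise some multiple $s\,\delta V$, with $s\le1$, makes it critical. The zero mode then obeys $\tilde\phi=s\int\mathcal G\,|\delta V|\,\tilde\phi$, with $\mathcal G=\phi(x_<)\psi(x_>)/W$. Since $\phi/\psi$ is increasing, this gives $\sup(\tilde\phi/\psi)\le I\sup(\tilde\phi/\psi)$, a contradiction.

On the support of the well, $\phi\psi/W=-(a^3/\theta)\ln(a-x)+O(1)$, uniformly over the states considered. Thus, as $\epsilon\to0$,
$$I\le t\int_{-1}^{(a-a_i)/\epsilon}\eta+o(1)\quad(\beta=\beta_i,\ a\le a_i),\qquad I\le\frac{t\,\theta_i}{\theta(a_i,\beta_j)}\int_{-1}^1\eta+o(1)\quad(\beta=\beta_j,\ j>i).\tag{29}$$

Second, suppose $(a_i,\beta_i)$ remains stable or critical. The Wronskian of $\tilde\phi$ with $\psi$ decreases from $W$ to $\tilde W\ge0$, so $\tilde\phi/\psi$ is increasing. At the left edge of the well this ratio equals $(Wa_i^3\mathcal L/\theta_i)(1+o(1))$. Therefore
$$0\le\tilde W=W-\int|\delta V|\,\psi\tilde\phi\,dx\le W\,[1-t+o(1)].\tag{30}$$

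Now increase $t$ until some state $(a_*,\beta_i)$ with $a_*\le a_i$ first becomes critical. By (29) and (30), $t\to1$ and $(a_i-a_*)/\epsilon\to0$ as $\epsilon\to0$. By (29), the states with $j>i$ remain stable.

It remains to show that $a_*=a_i$. Normalize $\tilde\phi(a_*)=1$. Then $\tilde\phi$ is uniformly bounded, because $\tilde\phi/\psi$ is increasing. For $x\le a_i/2$ it is a bounded multiple of $\phi$. For $x\ge a_i/2$, integrating (6) from the horizon gives
$$|\tilde\phi'|\le C+\frac{C}{\mathcal L}\min\Big(\frac1\epsilon,\frac1{a_*-x}\Big).$$
Apply (14) with $\dot a=1$ and $\dot\beta=0$. The integral is $O(1/\epsilon\mathcal L^2)$, while the horizon term is below $-c/(\epsilon\mathcal L)$. Hence $\partial_a\tilde W<0$ for small $\epsilon$.

If $a_*<a_i$, some state with $a\le a_i$ would have $\tilde W<0$, contrary to the choice of $t$. So $(a_i,\beta_i)$ is critical and all hotter states at that density are stable. This completes the induction.

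### B. Uniqueness of the Mass Function

Let $\psi_1,\psi_2$ be the zero modes of the two models along the common borderline, normalized to one at the horizon. Green's identity gives
$$\int_0^a\mathcal D(x)\,\Psi\Big(\frac xa,a^2\Big)dx=0,\qquad \mathcal D=\frac{M_1-M_2}{x^2},\qquad\Psi(z,q)=\frac{\psi_1\psi_2}{z^2}.\tag{31}$$
In the variable $z$, the coefficients of (6) are $C^1$ in $q$ along the borderline. This includes $q=0$ when $Q_0=0$. Also $\Psi\sim z^{\Delta_1+\Delta_2-2}$ at the boundary, with exponent above one. So $\Psi$ is $C^1$ up to $z=0$.

The function $\mathcal D$ is bounded. For $Q_0>0$ this holds by assumption. For $Q_0=0$, Green's identity at $q=0$ reads $(m_1^2-m_2^2)\int_0^1\psi_1\psi_2z^{-4}dz=0$, so $m_1^2=m_2^2$. Differentiating (31) with respect to $a$ gives
$$\mathcal D(a)=\int_0^1\mathcal D(az)\,\big[z\,\partial_z\Psi-2q\,\partial_q\Psi\big]dz.\tag{32}$$
If $\mathcal D$ vanishes on $[0,a_*]$ for some positive $a_*\ge a_0$, then $|\mathcal D(a)|\le C\int_{a_*}^a|\mathcal D|\,dx$. Gronwall's inequality gives $\mathcal D=0$ up to $a_1$, which proves the first statement.

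Now let $Q_0=0$. At $q=0$, with $b=\kappa^2/2r_h^2$, the last bracket in (10) becomes
$$m^2+\frac94+\frac34bz^2+\frac94(1-b)z^3.$$
It is positive at $z=0$ and changes sign at most once for $z>0$. The Wronskian of the zero mode with $z^{3/2}$ vanishes at both ends of $[0,1]$, so it is positive in between. Thus $\psi_i/z^{3/2}$ is increasing, and so is $\Psi(z,0)$. Consequently,
$$\int_0^1|z\,\partial_z\Psi(z,0)|\,dz=1-\int_0^1\Psi(z,0)\,dz<1.$$
By continuity, the kernel of (32) has $L^1$ norm at most some $c<1$ for all $a$ below some $a_*>0$. On $(0,a_*]$ we then have $\sup|\mathcal D|\le c\sup|\mathcal D|$, so $\mathcal D=0$ there. The Gronwall argument extends this to $a_1$.
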